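\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Arnold's transversality hypothesis on surfaces]
{Arnold's transversality hypothesis on the sphere and on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 58J50, 35P05, 53A10.}

\begin{abstract}
We prove that every positive Laplace eigenvalue of every metric on the two-sphere satisfies the strong Arnold hypothesis, and that conformal perturbations suffice. The same is true on the projective plane and on every compact surface with boundary, while the conformal hypothesis fails for some metric on each closed orientable surface of positive genus. We also prove the hypothesis for the Steklov eigenvalues of simply connected plane domains under changes of shape. On the sphere it was known for the round metric by work of Y. Colin de Verdi\`ere, and outside a set of infinite codimension by work of J. Greilhuber and W. Kepplinger.
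\end{abstract}

\maketitle

\section{Introduction}

This note concerns the way in which a multiple eigenvalue of the Laplacian splits when the metric is perturbed. To first order, an eigenvalue of multiplicity $m$ moves like the spectrum of a symmetric $m\times m$ matrix that depends linearly on the perturbation. The eigenvalue is {\em stable}, or satisfies the {\em strong Arnold hypothesis}, if every symmetric matrix arises in this way. It is {\em conformally stable} if conformal perturbations are enough. The nearby metrics for which a stable eigenvalue does not split form a submanifold of codimension $\frac12m(m+1)-1$. V. I. Arnold \cite{A} conjectured that natural families of operators have this transversality, and Y. Colin de Verdi\`ere \cite{CdV1} used it to prescribe finite parts of spectra. We prove that on the two-sphere the conjecture holds without exception: every positive eigenvalue of every smooth metric is conformally stable.

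The result also holds on the projective plane and on compact surfaces with boundary, of any genus. It holds as well for the Steklov problem on a simply connected plane domain, where only the shape of the domain is varied. In the other direction, every closed orientable surface of positive genus carries a metric with a conformally unstable eigenvalue. This determines exactly which compact orientable surfaces satisfy the conformal form of the conjecture. We also give a sharp bound for the failure of transversality on the torus, and we show that in any dimension an unstable eigenvalue has multiplicity at least eight.

Colin de Verdi\`ere \cite{CdV2} verified the hypothesis for the round two-sphere and found that it fails for some flat tori. G. Besson \cite{B} reduced instability to pointwise quadratic identities among the eigenfunctions. Using this criterion, J. Greilhuber and W. Kepplinger \cite{GK} proved that on a closed manifold the metrics with a conformally unstable eigenvalue have infinite codimension. They also proved conformal stability for $m\le 3$ and stability for $m\le 6$, and asked whether an unstable eigenvalue can have multiplicity seven. In the presence of a boundary, the closest result we know is due to Z. Chen, C.-G. Long and S. Zhang \cite[Proposition 2.2]{CLZ}. In their work on multiplicity bounds they transfer an eigenvalue of a Euclidean plane domain, with its multiplicity, to a Schr\"odinger operator on the sphere.

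Our proofs use holomorphic differentials. Conformal instability means that a basis of eigenfunctions maps the surface into the null cone of a nonzero quadratic form. We pair the derivatives of this map by means of the form, and show that the first pairing which does not vanish is a holomorphic differential. Differentials of this kind were used by H. Hopf and, in all orders, by E. Calabi \cite{C} for minimal two-spheres. Here the form is indefinite and the metric is arbitrary. The differential must vanish on the sphere, and a boundary condition forces it to vanish along the boundary. In the Steklov problem it is only real along the boundary. There we apply, in every order, the argument of A. Fraser and R. Schoen \cite{FS} for the quartic differential of a free boundary minimal disk.

The restriction to surfaces is necessary. On the round $\mathbb S^n$ with $n\ge 3$, the identity $(x_1x_2)(x_3x_4)=(x_1x_3)(x_2x_4)$ between spherical harmonics shows conformal instability. Three cases are not decided here: closed nonorientable surfaces other than the projective plane, stability of the Laplacian under all perturbations of the metric in genus at least two, and Dirichlet eigenvalues of plane domains when only the shape is varied.

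\section{Transversality results}

Surfaces are connected, and metrics and functions are smooth up to the boundary. Let $u_1,\ldots,u_m$ be linearly independent real solutions of
\begin{equation}\label{eq}
\Delta u+Vu=0
\end{equation}
on a Riemannian surface $M$, where $V$ is a real function. We write $u=(u_1,\ldots,u_m)$. A {\em relation} is a real symmetric bilinear form $q$ on $\R^m$ with $q(u,u)\equiv 0$. Thus the products $u_au_b$, $a\le b$, are linearly independent exactly when there is no nonzero relation. We extend $q$ to $\C^m$ complex bilinearly. We use the unique continuation theorem \cite{Ar}: a solution of (\ref{eq}) that vanishes to infinite order at an interior point is identically zero.

\begin{theorem}\label{sphere}
If $M$ is a sphere or a projective plane, then the products $u_au_b$, $a\le b$, are linearly independent.
\end{theorem}

\begin{proof}
Independent solutions on the projective plane lift to independent solutions on the sphere, so we may assume that $M$ is oriented. Suppose that $q\ne0$ is a relation. We construct a nonzero holomorphic differential from $q$. The topology of $M$ will be used only in the last step.

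At an interior point, the partial derivatives $D^\alpha u$ of all orders span $\R^m$. Otherwise a nontrivial combination of the $u_a$ would vanish to infinite order there. Since $q\neq 0$, some function $q(D^\alpha u,D^\beta u)$ is not identically zero. Let $n\ge 1$ be the least value of $|\alpha|+|\beta|$ for which this happens in some chart. We call $n$ the {\em order} of $q$. In every chart,
\begin{equation}\label{low}
q(D^\alpha u,D^\beta u)=0\qquad\text{if }|\alpha|+|\beta|<n.
\end{equation}
Differentiating the identities of total order $n-1$, we see that in total order $n$ a derivative can be moved from one factor to the other at the cost of a sign. Hence
\begin{equation}\label{move}
q(D^\alpha u,D^\beta u)=(-1)^{|\alpha|}q(u,D^{\alpha+\beta}u)
\qquad\text{if }|\alpha|+|\beta|=n.
\end{equation}

By the chain rule and (\ref{low}), the functions $q(u,D^\alpha u)$ with $|\alpha|=n$ are the components of a real symmetric $n$-tensor $S$ on $M$. It is not identically zero, by (\ref{move}) and the choice of $n$. Taking $\beta=0$ in (\ref{move}) gives $S=(-1)^nS$. So $n=2j$ is even.

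Let $z$ be a local complex coordinate, and write $\p=\p/\p z$. Equation (\ref{eq}) becomes $\p\pb u=Pu$ for a smooth function $P$. If $a+b=n$ and $a,b\ge1$, then (\ref{low}) gives
\begin{equation}\label{mixed}
q(u,\p^a\pb^bu)=q\big(u,\p^{a-1}\pb^{b-1}(Pu)\big)=0.
\end{equation}
It follows that
\begin{equation}\label{phi}
S=\phi\,dz^n+\bar\phi\,d\bar z^n,\qquad
\phi=q(u,\p^nu)=(-1)^jq(\p^ju,\p^ju).
\end{equation}
Moreover
\[
\pb\phi=2(-1)^jq\big(\p^{j-1}(Pu),\p^ju\big)=0,
\]
because each term in the expansion has total order at most $2j-1$. Thus $\phi\,dz^n$ is a globally defined nonzero holomorphic differential.

If $M$ is a sphere, we identify it conformally with $\C\cup\{\infty\}$. Then $\phi$ is entire, and regularity of the differential at infinity gives $\phi=O(|z|^{-2n})$. So $\phi\equiv0$, which is a contradiction.
\end{proof}

When there is a boundary, no assumption on the topology is needed.

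\begin{theorem}\label{boundary}
Suppose that along an open arc of $\p M$ we have either $u=0$, or $\p_\nu u=hu$ for a smooth real function $h$. Then the products $u_au_b$, $a\le b$, are linearly independent on every neighborhood of a point of the arc.
\end{theorem}

\begin{proof}
Inside the given neighborhood choose a complex coordinate $z=x+iy$ on a half disk $\{|z|<1,\ y\ge0\}$ whose diameter lies in the arc. The $u_a$ remain independent on the half disk by unique continuation. Suppose that $q\ne0$ is a relation there. The preceding proof gives an even order $n\geq 2$, the identities (\ref{low})--(\ref{phi}), and a holomorphic function $\phi\not\equiv0$. All of these identities hold up to the diameter by continuity.

If $u=0$ on the diameter, then $\phi=q(u,\p^nu)$ vanishes on it.

In the other case $\p_yu=\tilde hu$ on the diameter, for a smooth function $\tilde h$. We have $\p_x=\p+\pb$ and $\p_y=i(\p-\pb)$. So along the diameter (\ref{phi}) and (\ref{low}) give
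\[
i(\phi-\bar\phi)=q(u,\p_x^{n-1}\p_yu)=q\big(u,\p_x^{n-1}(\tilde hu)\big)=0.
\]
Using also (\ref{move}), we obtain
\begin{align*}
\phi+\bar\phi&=-q(u,\p_x^{n-2}\p_y^2u)=q(\p_yu,\p_x^{n-2}\p_yu)\\
&=q\big(\tilde hu,\p_x^{n-2}(\tilde hu)\big)=0.
\end{align*}

In both cases $\phi$ vanishes on the diameter. By Schwarz reflection $\phi\equiv0$, which is a contradiction.
\end{proof}

For the Steklov problem we need the products to be independent on the boundary itself.

\begin{theorem}\label{steklov}
Let $u_1,\ldots,u_m$ be linearly independent real harmonic functions on the closed unit disk $D$, with $\p_ru=hu$ on $\p D$ for a smooth real function $h$. Then the products $u_au_b$, $a\le b$, are linearly independent on $\p D$.
\end{theorem}

\begin{proof}
Write $u^{(a)}=\p_\theta^au$ on $\p D$. We first check that $u,u',\ldots,u^{(m-1)}$ span $\R^m$ at some point. If not, let $s<m$ be the least integer such that $u,\ldots,u^{(s)}$ are dependent at every point. On some arc the vectors $u,\ldots,u^{(s-1)}$ are independent. On that arc all the $u_a$ solve one linear ordinary differential equation of order $s$, so a nontrivial combination of them vanishes there. Its normal derivative vanishes too, by the boundary condition. A harmonic function with zero Cauchy data on an arc is zero, and this contradicts the independence of the $u_a$.

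Now suppose that $q\ne0$ and $q(u,u)=0$ on $\p D$. By the previous paragraph there is a least $n=a+b\geq 1$ for which $q(u^{(a)},u^{(b)})\not\equiv0$. Moving derivatives as in (\ref{move}), we find that $n=2j$ is even and that $q(u^{(j)},u^{(j)})\not\equiv0$.

Since $u$ is harmonic, the map
\[
F=2(iz\p)^ju
\]
is holomorphic on $D$, and $F(0)=0$. On $\p D$ we have $2iz\,\p u=u'+ihu$. The operator $iz\p$ acts on holomorphic functions as $\p_\theta$, so
\[
F=u^{(j)}+i(hu)^{(j-1)}\qquad\text{on }\p D.
\]
All pairings of total order less than $2j$ vanish, and hence
\[
q(F,F)=q(u^{(j)},u^{(j)})\qquad\text{on }\p D.
\]
The holomorphic function $q(F,F)$ therefore has real boundary values and must be constant. Since $F(0)=0$, the constant is zero. This contradicts $q(u^{(j)},u^{(j)})\not\equiv0$.
\end{proof}

To pass to eigenvalues we use standard perturbation theory, in the form given in \cite[Section 2.1]{GK}. Consider a family of operators $L_t$ with compact resolvent, each self-adjoint for its own inner product. Assume that the resolvents and inner products are $C^1$ in $t$. Let $\lambda$ be an eigenvalue of $L_0$, with orthonormal eigenbasis $u_1,\ldots,u_m$. Then there is a $C^1$ map $\pi$ from a neighborhood of $t=0$ to the symmetric $m\times m$ matrices, such that the eigenvalues of $\pi(t)$ are those of $L_t$ near $\lambda$. Along a variation $\dot L$ with fixed domain, its derivative is the matrix $\langle\dot Lu_a,u_b\rangle$. The eigenvalue is stable in the family if $d\pi(0)$ is surjective. In that case $\pi^{-1}(\R I)$ is, near $t=0$, a submanifold of codimension $\frac12m(m+1)-1$.

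\begin{corollary}\label{stable}
Let $M$ be a sphere, a projective plane, or a compact surface with nonempty boundary. In the last case impose the Dirichlet or the Neumann condition.
\begin{enumerate}
\item Every positive Laplace eigenvalue of every metric on $M$ is conformally stable.
\item Every eigenvalue of every Schr\"odinger operator on $M$ is stable under perturbations of the potential.
\end{enumerate}
Furthermore, every positive Steklov eigenvalue of a smooth bounded simply connected plane domain is stable under perturbations of the domain.
\end{corollary}

\begin{proof}
The Laplacian of $e^{tf}g$ is $e^{-tf}\Delta_g$, and the boundary conditions do not change. So
\[
d\pi(f)_{ab}=-\lambda\int_Mfu_au_b\,dA.
\]
A symmetric matrix $q$ orthogonal to the image of $d\pi$ satisfies $\int_Mf\,q(u,u)\,dA=0$ for all $f$, and so is a relation. By Theorems \ref{sphere} and \ref{boundary} it is zero. This proves (1). Adding $tf$ to the operator gives the same formula without the factor $-\lambda$, and proves (2).

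Let $\Omega$ be a plane domain as in the statement, and let $\Psi:D\to\overline\Omega$ be a conformal diffeomorphism. The Steklov problem on $\Omega$ becomes
\[
\Delta u=0\ \text{ in }D,\qquad \p_ru=\sigma|\Psi'|u\ \text{ on }\p D.
\]
Given a smooth real function $f$ on $\p D$, choose a holomorphic function $\hat f$ on $D$ with real part $f$ on $\p D$. Set
\[
\Psi_t(z)=\Psi(0)+\int_0^ze^{t\hat f(\zeta)}\Psi'(\zeta)\,d\zeta.
\]
For small $t$ this is an embedding of $D$, and $|\Psi_t'|=e^{tf}|\Psi'|$ on $\p D$. Along the domains $\Psi_t(D)$ we therefore have
\[
d\pi(f)_{ab}=-\sigma\int_{\p D}fu_au_b\,|\Psi'|\,d\theta.
\]
By Theorem \ref{steklov}, no nonzero symmetric matrix is orthogonal to all of these.
\end{proof}

In particular, let $M$ be as in the corollary and fix $k$ and $m$. The metrics for which the positive eigenvalue $\lambda_k$ satisfies
\[
\lambda_{k-1}<\lambda_k=\cdots=\lambda_{k+m-1}<\lambda_{k+m}
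\]
form a submanifold of codimension $\frac12m(m+1)-1$, possibly empty. This is true in the space of all metrics and in each conformal class.

\section{Failure of transversality}

No other compact orientable surface can be added to Corollary \ref{stable}.

\begin{theorem}\label{genus}
Every closed orientable surface $M$ of genus $\gamma\ge1$ carries a metric with a conformally unstable positive eigenvalue. It also carries a Schr\"odinger operator with an eigenvalue that is unstable even when both the metric and the potential are varied.
\end{theorem}

\begin{proof}
For the first assertion it is enough to find independent eigenfunctions, with a common positive eigenvalue, that satisfy a nonzero relation. On the flat torus $T=\R^2/2\pi\mathbb Z^2$ we have the familiar example
\[
\cos^2x+\sin^2x-\cos^2y-\sin^2y=0.
\]

For $\gamma\ge2$, H. B. Lawson \cite{L} constructed a minimal embedding $X:M\to\mathbb S^3\subset\R^4$. Let $g$ be the induced metric, $N$ the unit normal, and $A$ the second fundamental form. Then $\Delta X=-2X$ and $\Delta N=-|A|^2N$. Since $A$ is symmetric, $\sum_i dX(e_i)\wedge dN(e_i)=0$ for an orthonormal frame $e_1,e_2$. Hence the six functions
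\[
w_{ab}=X_aN_b-X_bN_a,\qquad 1\le a<b\le4,
\]
satisfy $\Delta w+(|A|^2+2)w=0$. They are eigenfunctions with eigenvalue $1$ of the smooth metric $(|A|^2+2)g$, and they obey the Pl\"ucker relation
\[
w_{12}w_{34}-w_{13}w_{24}+w_{14}w_{23}=0.
\]
A nontrivial combination of the $w_{ab}$ is the normal component of a nonzero rotation field of $\mathbb S^3$. If it vanished, that field would restrict to a Killing field on $M$, which is zero because $\gamma\ge2$. But the zero set of a nonzero rotation field is at most a circle. So the $w_{ab}$ are independent.

For the second assertion take the frequencies
\[
\xi_1=(1,2),\quad\xi_2=(2,-1),\quad\xi_3=(2,1),\quad\xi_4=(1,-2),
\]
with signs $\epsilon_1=\epsilon_2=1$ and $\epsilon_3=\epsilon_4=-1$. Then $\sum\epsilon_a=0$ and $\sum\epsilon_a\xi_a\otimes\xi_a=0$. Let $u:T\to\C^4=\R^8$ have components $e^{i\xi_a\cdot(x,y)}$, and let $q(v,v)=\sum\epsilon_a|v_a|^2$. We have $\Delta u+5u=0$ and
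\begin{equation}\label{both}
q(u,u)=0,\qquad q(du,du)=0,
\end{equation}
the second being an identity of symmetric two-tensors. This is the kind of example found in \cite{CdV2}.

Now give $M$ a complex structure that admits a nonconstant holomorphic map $p:M\to T$. For $\gamma\geq 2$ a double cover branched at $2\gamma-2$ points will do. If $g$ is a conformal metric on $M$, then $p^*(dx^2+dy^2)=\rho g$ with $\rho$ smooth. The components of $u\circ p$ are independent solutions of (\ref{eq}) with $V=5\rho$, and they satisfy (\ref{both}). For any variation of $g$ and $V$, the entry $d\pi_{ab}$ is the integral of a linear expression in $u_au_b$ and the symmetric product of $du_a$ and $du_b$. So $q$ annihilates the image of $d\pi$.
\end{proof}

On the torus, the differentials of Section 2 also limit the number of relations.

\begin{theorem}
On a torus, the relations among $m$ independent solutions of (\ref{eq}) form a space of dimension at most $2\lfloor m/4\rfloor$. Equality holds for every eigenspace of a flat torus with $m\equiv2\pmod4$.
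\end{theorem}

\begin{proof}
Let $z$ be a flat complex coordinate. Let $R_j$ be the vector space consisting of zero and the relations of order at least $2j$, so that $R_1$ contains all relations. For $q\in R_j$ the function $q(u,\p^{2j}u)$ is holomorphic on the torus, and hence constant. It vanishes exactly when $q\in R_{j+1}$. Thus $\dim R_j/R_{j+1}\le2$.

Suppose that $q$ has order $n=2j$. At any point, consider the $2n$ vectors
\[
u;\quad \p u,\ \pb u;\quad\ldots;\quad\p^{n-1}u,\ \pb^{n-1}u;\quad\p^nu.
\]
By (\ref{low}), their Gram matrix with respect to $q$ vanishes above its block antidiagonal. By (\ref{move}) and (\ref{mixed}), each antidiagonal block is $\phi$ or $\pm\operatorname{diag}(\phi,\bar\phi)$. The Gram matrix is therefore invertible, and $m\ge4j$. So $R_j=0$ for $j>m/4$, and the bound follows.

On a flat torus, the eigenspace of a positive eigenvalue has a basis of $m/2$ pairs $\cos\theta_a,\sin\theta_a$. The identities $\sum c_a(\cos^2\theta_a+\sin^2\theta_a)=0$ with $\sum c_a=0$ give $m/2-1$ independent relations. This number equals $2\lfloor m/4\rfloor$ when $m\equiv2\pmod4$.
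\end{proof}

Besson's criterion (\cite{B}, see \cite[Theorem 1.1]{GK}) says that a positive Laplace eigenvalue of a closed manifold is unstable exactly when a basis $u$ of the eigenspace satisfies (\ref{both}) for some $q\ne0$. On a surface such a relation has order at least four, and the Gram matrix above then gives $m\ge8$. The same bound holds in every dimension, which answers the question of Greilhuber and Kepplinger. It is attained by the example (\ref{both}) on $T$.

\begin{theorem}
On a closed connected Riemannian manifold of dimension at least two, every positive Laplace eigenvalue of multiplicity at most seven is stable.
\end{theorem}

\begin{proof}
Suppose that (\ref{both}) holds with $q\ne0$, and diagonalize $q$. We obtain maps $v:M\to\R^k$ and $w:M\to\R^l$, whose $k+l$ components are independent eigenfunctions, with
\[
|v|^2=|w|^2,\qquad \langle dv,dv\rangle=\langle dw,dw\rangle.
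\]
We may assume $1\le k\le l$. Since $k+l\le7$, we have $k\le3$.

Where $v\ne0$, the maps $\hat v=v/|v|$ and $\hat w=w/|w|$ pull back the round metrics to the same tensor. Restrict to a small connected open set on which this tensor has constant rank $s$. Note that $s\le k-1\le2$. The images of $\hat v$ and $\hat w$ are $s$-dimensional submanifolds $\Sigma_v\subset\mathbb S^{k-1}$ and $\Sigma_w\subset\mathbb S^{l-1}$. Since $d\hat v$ and $d\hat w$ have the same kernel, $\hat w=f\circ\hat v$ for an isometry $f:\Sigma_v\to\Sigma_w$.

Let $A$ be the second fundamental form of $\Sigma_w$ in the sphere. The vector $\Delta w$ is a multiple of $w$. Taking its component normal to $\Sigma_w$ in the sphere gives
\begin{equation}\label{trace}
\sum_iA\big(d\hat w(e_i),d\hat w(e_i)\big)=0
\end{equation}
for an orthonormal frame $e_i$ of $M$. The corresponding identity holds for $\Sigma_v$. If $s\le1$, it follows that both submanifolds are totally geodesic.

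If $s=2$, then $k=3$ and $\Sigma_v$ is open in $\mathbb S^2$. Also $l\le4$, so $\Sigma_w$ has curvature one and codimension at most one. In codimension one the Gauss equation gives $\det A=0$, so $A$ is semidefinite. The vectors $d\hat w(e_i)$ span the tangent plane, and (\ref{trace}) forces $A=0$.

In all cases $f$ is an isometry between connected open pieces of great spheres, so it is the restriction of a linear map $B$. Then $w=Bv$ on an open set, and hence on all of $M$ by unique continuation. This contradicts the independence of the components.
\end{proof}

\end{document}
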